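\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\MR}{{\mathcal{MR}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Stability for the Navier-Stokes equations on surfaces]{A short proof of stability for the Navier-Stokes equations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Simonett and Wilke proved that the Killing fields of a closed hypersurface are stable equilibria of the surface Navier-Stokes equations, and that nearby solutions are global and converge exponentially to a Killing field. We give a short proof for their full range of parameters, including the underlying maximal regularity and well-posedness results. The linear theory is reduced to the scalar heat equation, and stability follows from the energy identity and a scalar recursion. No linearization at the equilibrium is needed. The initial value has to be close to the Killing fields only in $L_2$, provided it is bounded in the phase space.
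\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma\subset\R^{d+1}$ be a smooth, closed and connected hypersurface, with Levi-Civita connection $\nabla$. A viscous incompressible fluid on $\Sigma$, with tangential velocity $u$ and pressure $\pi$, is described by
\begin{equation}\label{NS}
\begin{aligned}
\partial_t u+\nabla_u u-2\mu_s\dv\cD(u)+\nabla\pi&=0 &&\text{on}\;\;\Sigma\\
\dv u&=0 &&\text{on}\;\;\Sigma\\
u(0)&=u_0 &&\text{on}\;\;\Sigma.
\end{aligned}
\end{equation}
Here $\cD(u)=\frac12(\nabla u+[\nabla u]^{\sf T})$, the viscosity $\mu_s$ is positive, and the density has been scaled to $1$. Since $\nabla$ is the tangential part of the Euclidean derivative, this is the system of \cite{PSW21} in intrinsic notation. We assume $d\ge2$. (For $d=1$ every divergence-free field is parallel and every solution is stationary.)

The main theorem of Pr\"uss, Simonett and Wilke \cite[Theorem 4.3]{PSW21} concerns the phase space
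$$X_{\gamma,\mu}:=\{u\in B^{2\mu-2/p}_{qp}(\Sigma,{\sf T}\Sigma):\dv u=0\},$$
where
\begin{equation}\label{range}
p,q\in(1,\infty),\qquad \mu\in(1/p,1],\qquad s:=2\mu-2/p>d/q-1.
\end{equation}
It says that every Killing field is stable in $X_{\gamma,\mu}$, and that nearby solutions are global and converge exponentially in $X_{\gamma,1}$ to a Killing field. Condition \eqref{range} is the union of the two cases admitted there. Indeed, its last inequality is automatic for $q\ge d$. For $q<d$ it reads $\mu>\mu_c:=\frac12(\frac dq-1)+\frac1p$, which forces $2/p+d/q<3$ and $q>d/3$.

We use this inequality in just one way. By Sobolev's theorem it allows us to fix a finite $r>\max\{q,d\}$ with
\begin{equation}\label{embedding}
B^s_{qp}(\Sigma,{\sf T}\Sigma)\hookrightarrow L_r(\Sigma,{\sf T}\Sigma)\hookrightarrow L_2(\Sigma,{\sf T}\Sigma).
\end{equation}

\medskip
The paper is organized as follows. Section 2 shows that the $L_2$-distance of a regular solution from the Killing fields decays exponentially. Section 3 derives maximal regularity from the heat equation. One bilinear estimate, based on \eqref{embedding}, then gives both local solutions and the regularity required in Section 2. In Section 4 we restart the local solution at suitable times. Each step halves the distance to the limit, up to a multiple of the $L_2$-distance, and this proves the main result, Theorem~\ref{thm:stability}. The Appendix states the standard facts that we quote. None of them concerns the Stokes system or a nonlinear equation, and no result of \cite{PSW21} is used.

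\medskip
Let us relate this argument to earlier work. In \cite{PSW21} the Stokes system is localized in charts, which calls for additional time regularity of the pressure and for corrections of the divergence. The authors then identify interpolation spaces of solenoidal fields and apply an abstract existence theorem. Finally they analyze the spectrum of the linearization at an equilibrium and invoke the generalized principle of linearized stability, together with an extension to weighted trace spaces. These steps do not occur below.

Two of our ingredients are known. The first is that the Hodge Laplacian commutes with the Helmholtz projection. This was used by Taylor \cite{Tay92} and Mazzucato \cite{Maz03}, and in the context of maximal regularity by Pr\"uss and Wilke \cite{PrWi18} and by Shao, Simonett and Wilke \cite{SSW23}; see \cite{NoSh26} for a related reformulation. The second is the content of Section 2. Conservation of the Killing component and $L_2$-decay of the remainder are due to Samavaki and Tuomela \cite[Section 4]{SaTu20}; for Korn's inequality see also \cite[Lemma 4.1]{JOR18}.

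The closest work is that of Simonett and Wilke \cite{SiWi22}, who combine this decay with a bounded $H^\infty$-calculus and the theory of critical spaces. They obtain global existence and convergence for all solenoidal $L_2$-data if $d=2$. For $d>2$, $p>2$ and $q\ge d$ they show that global solutions converge to the Killing component of $u_0$, but they take global existence near an equilibrium from \cite{PSW21}. Local stability on manifolds with boundary is proved in \cite{SSW23}, again within a theory built on the $H^\infty$-calculus. Both papers also treat critical spaces, which we do not.

The point of the present paper is that $L_2$-decay and the local contraction estimate already yield global existence and stability, in every dimension and in the whole range \eqref{range}. The devices that connect the two, namely multiplying a solution by $t$ and interpolating between a smoothing bound and a weak norm, are classical in parabolic theory.

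\medskip\noindent
{\bf Notation.} Unless applied to scalar functions, $L_q$, $H^j_q$ and $B^s_{qp}=(L_q,H^2_q)_{s/2,p}$ are spaces of tangential fields on $\Sigma$. We write $|\cdot|_q$ and $|\cdot|_{\gamma,\mu}$ for the norms of $L_q$ and $X_{\gamma,\mu}$, and $(\cdot|\cdot)_\Sigma$ for the inner product of $L_2$. As usual, $f\in L_{p,\mu}$ means $t^{1-\mu}f\in L_p$, and $f\in H^1_{p,\mu}$ means $f,\partial_tf\in L_{p,\mu}$. With the Helmholtz projection $P$ from \eqref{Helmholtz}, problem \eqref{NS} is equivalent to
\begin{equation}\label{abstract}
\partial_tu+Au+P\nabla_uu=0,\quad u(0)=u_0,\qquad Au:=-2\mu_sP\dv\cD(u),
\end{equation}
for a solenoidal (that is, divergence-free) field $u$. The pressure is recovered from
\begin{equation}\label{pressure}
\nabla\pi=(I-P)\big(2\mu_s\dv\cD(u)-\nabla_uu\big).
\end{equation}

\section{Energy decay and equilibria}
Let $\cE$ be the space of Killing fields, that is, of solutions of $\cD(k)=0$. For $k\in\cE$ we have $\dv k={\rm tr}\,\cD(k)=0$, so $k$ solves the elliptic system $\Delta_\Sigma k+\Ric k=0$, by \eqref{identities}. Hence $\cE$ is finite dimensional and consists of smooth fields. Moreover $Ak=0$ and $\nabla_kk=-\frac12\nabla|k|^2$, so $k$ is an equilibrium of \eqref{abstract}.

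We denote by $\Pi$ the $L_2$-orthogonal projection onto $\cE$. By \eqref{embedding} it is bounded on $X_{\gamma,\mu}$.

\begin{proposition}\label{pro:energy}
\mbox{}
\begin{itemize}
\item[(a)] The number
$$\lambda:=\inf\big\{2\mu_s|\cD(v)|_2^2:\ v\in H^1_2,\ \dv v=0,\ \Pi v=0,\ |v|_2=1\big\}$$
is positive.
\item[(b)] Let $u\in C([0,T];L_2)$ be a solenoidal solution of \eqref{abstract} that belongs to $H^1_p((t_0,T);L_r)\cap L_p((t_0,T);H^2_r)$ for all $t_0\in(0,T)$. Then
\begin{equation}\label{decay}
\Pi u(t)=\Pi u_0,\qquad |u(t)-\Pi u_0|_2\le e^{-\lambda t}|u_0-\Pi u_0|_2,\qquad t\in[0,T].
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(a) Integrating \eqref{identities} by parts and using density, we get
$$2|\cD(v)|_2^2=|\nabla v|_2^2+|\dv v|_2^2-(\Ric v|v)_\Sigma,\qquad v\in H^1_2.$$
A minimizing sequence is therefore bounded in $H^1_2$, and a subsequence converges in $L_2$ to some $v$ with $|v|_2=1$ and $\Pi v=0$. If $\lambda=0$, then also $\cD(v)=0$, which is impossible.

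(b) As $r>d\ge2$, we have $u(t)\in C^1\cap H^2_2$ for almost all $t$, and $u$ is locally absolutely continuous on $(0,T]$ with values in $L_2$. Integration by parts gives
$$(\partial_tu|w)_\Sigma=-2\mu_s(\cD(u)|\cD(w))_\Sigma+(\cD(w)u|u)_\Sigma$$
for solenoidal $w\in H^2_r$. The right side vanishes for $w\in\cE$, so $\Pi u$ is constant. Now take $w=v:=u-\Pi u_0$. Then $\cD(v)=\cD(u)$, and the last term equals $\frac12(\nabla|u|^2|u)_\Sigma=0$. Thus
$$\frac12\frac{d}{dt}|v|_2^2=-2\mu_s|\cD(v)|_2^2\le-\lambda|v|_2^2,$$
and \eqref{decay} follows by continuity at $t=0$.
\end{proof}

\section{Existence and regularity of solutions}

\subsection{The linear problem}
For $m\in(1,\infty)$ and $T\in(0,\infty]$ let
$$\EE_0^m(T):=L_{p,\mu}((0,T);L_m),\qquad
\EE_1^m(T):=H^1_{p,\mu}((0,T);L_m)\cap L_{p,\mu}((0,T);H^2_m).$$
With the Bochner Laplacian $\cL_1:=\Delta_\Sigma$ and with $\cL_2:=2\dv\cD$, consider
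\begin{equation}\label{Stokes}
\partial_tu+\omega u-\mu_s\cL_ju+\nabla\pi=f,\qquad \dv u=g,\qquad u(0)=u_0.
\end{equation}
Only the case $j=2$, $g=0$ is needed later. The general case takes no longer, and it recovers \cite[Theorem 3.1 and Corollary 3.4]{PSW21}. We write $\dot H^1_q(\Sigma)$ for $H^1_q(\Sigma)$ modulo constants, and $\dot H^{-1}_q(\Sigma)$ for the elements of $H^{-1}_q(\Sigma)$ with mean zero.

\begin{theorem}\label{thm:linear}
Let $p,q\in(1,\infty)$, $\mu\in(1/p,1]$, $j\in\{1,2\}$, and let $\omega$ be sufficiently large. Then \eqref{Stokes} has a solution $(u,\pi)\in\EE_1^q(\infty)\times L_{p,\mu}(\R_+;\dot H^1_q(\Sigma))$ if and only if
$$f\in\EE_0^q(\infty),\quad g\in H^1_{p,\mu}(\R_+;\dot H^{-1}_q(\Sigma))\cap L_{p,\mu}(\R_+;H^1_q(\Sigma)),\quad u_0\in B^{2\mu-2/p}_{qp},$$
and $g(0)=\dv u_0$. The solution is unique and depends continuously on the data.
\end{theorem}

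\begin{proof}
Necessity follows from the mapping properties of $\dv$ and the trace embedding in (M3) of the Appendix.

Write an $\R^{d+1}$-valued function on $\Sigma$ as $u+h\nu$, with $u$ tangential and $\nu$ the unit normal. The operator $u+h\nu\mapsto\Delta_Hu+(\Delta h)\nu$ has the same principal symbol as the componentwise Laplace-Beltrami operator $\Delta$, so the two differ by terms of order at most one. By (M1) and (M2) it inherits maximal regularity, and so does its diagonal block, the Hodge Laplacian $\Delta_H$. Since $P\Ric$ is bounded on $L_q$, another application of (M2) shows that
$$A_j:=-\mu_s(\Delta_H+jP\Ric),\qquad D(A_j):=H^2_q,\qquad j=0,1,2,$$
satisfy $\omega+A_j\in\MR_p(L_q)$ for all large $\omega$.

The condition $\dv u=g$ means $(I-P)u=z:=\nabla\Delta^{-1}g$. Under our assumptions, $z\in\EE_1^q(\infty)$ and $z(0)=(I-P)u_0$. By \eqref{identities} and \eqref{commute},
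$$P\cL_ju=\Delta_HPu+jP\Ric u.$$
As the kernel of $P$ consists of the gradients, $u$ solves \eqref{Stokes} with some $\pi$ exactly when $w:=u-z$ is solenoidal and
$$\partial_tw+(\omega+A_j)w=P(f+j\mu_s\Ric z),\qquad w(0)=Pu_0.$$
By (M3) this problem has a unique solution $w\in\EE_1^q(\infty)$, depending continuously on the data. It is automatically solenoidal, because $(I-P)w$ is annihilated by $\partial_t+\omega+A_0$ and vanishes at $t=0$. Finally, $\nabla\pi\in\EE_0^q(\infty)$ is read off from \eqref{Stokes}.
\end{proof}

\subsection{The convection term}
From now on \eqref{range} is in force, $r$ is as in \eqref{embedding}, and $m\in\{q,r\}$. For $T\in(0,1]$ we equip $\EE_1^m(T)$ with the equivalent norm
$$\|w\|_{m,T}:=|w|_{\EE_1^m(T)}+\sup_{0\le t\le T}|w(t)|_{B^s_{mp}}.$$
For solenoidal $f\in\EE_0^m(T)$ and $w_0\in B^s_{mp}$, the problem $\partial_tw+Aw=f$, $w(0)=w_0$, has a solenoidal solution $w=S(f,w_0)$ with
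\begin{equation}\label{S}
\|S(f,w_0)\|_{m,T}\le M\big(|f|_{\EE_0^m(T)}+|w_0|_{B^s_{mp}}\big),
\end{equation}
where $M$ does not depend on $T\le1$. To see this, extend $f$ by zero and apply Theorem~\ref{thm:linear} to the problem for $e^{-\omega t}w$. The solution is unique, since $A=A_2$ on solenoidal fields and $-A_2$ generates a $C_0$-semigroup. In particular, $S$ is compatible with restriction in time and with the inclusion $\EE_1^r(T)\subset\EE_1^q(T)$.

\begin{lemma}\label{lem:Q}
There is a function $\eta$ with $\eta(T)\to0$ as $T\to0$ such that the following holds for $m\in\{q,r\}$. If $b\in\EE_1^q(T)$ and $w\in\EE_1^m(T)$, then $\nabla_bw\in\EE_0^m(T)$, and $Q(b,w):=S(P\nabla_bw,0)$ satisfies
$$\|Q(b,w)\|_{m,T}\le\eta(T)\,\|b\|_{q,T}\,\|w\|_{m,T}.$$
\end{lemma}

\begin{proof}
Define $\ell\in(m,\infty]$ by $1/\ell=1/m-1/r$. Since $r>d$, the embedding $H^2_m\hookrightarrow W^1_\ell$ is compact. H\"older's inequality and \eqref{Ehrling} give, at almost every time,
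$$|\nabla_bw|_m\le|b|_r|\nabla w|_\ell\le|b|_r\big(\epsilon|w|_{H^2_m}+C_\epsilon|w|_m\big).$$
We take the $L_{p,\mu}$-norm, using \eqref{embedding} and $t^{1-\mu}\le1$, and obtain
$$|\nabla_bw|_{\EE_0^m(T)}\le C(\epsilon+C_\epsilon T^{1/p})\,\|b\|_{q,T}\|w\|_{m,T}.$$
By \eqref{S}, we may take for $\eta(T)$ a constant multiple of $\inf_{\epsilon>0}(\epsilon+C_\epsilon T^{1/p})$.
\end{proof}

\subsection{Nonlinear well-posedness}
By a solution on $[0,T]$ we now mean a solenoidal $u\in\EE_1^q(T)$ satisfying \eqref{abstract}. The weight matters only near $t=0$. Hence $u(t_0+\cdot)$ is again a solution for $0<t_0<T$, and (M3) gives
$$u\in C([0,T];X_{\gamma,\mu})\cap C((0,T];X_{\gamma,1}).$$
By \eqref{pressure} and Lemma~\ref{lem:Q}, the pressure lies in $L_{p,\mu}((0,T);\dot H^1_q(\Sigma))$.

\begin{theorem}\label{thm:local}
Assume \eqref{range}. On any interval $[0,T]$, a solution is determined by its initial value. For every $R>0$ there is $a=a(R)\in(0,1]$ such that each $u_0\in X_{\gamma,\mu}$ with $|u_0|_{\gamma,\mu}\le R$ gives rise to a solution $u$ on $[0,a]$. It satisfies \eqref{decay} on $[0,a]$, and any two such solutions obey
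\begin{equation}\label{Lipschitz}
\|u-\tilde u\|_{q,a}\le2M|u_0-\tilde u_0|_{\gamma,\mu}.
\end{equation}
\end{theorem}

\begin{proof}
For $T\le1$, the solutions on $[0,T]$ are the fixed points of
$$\Phi(u):=S(0,u_0)-Q(u,u),$$
and Lemma~\ref{lem:Q} yields
\begin{equation}\label{difference}
\|Q(u,u)-Q(\tilde u,\tilde u)\|_{q,T}\le\eta(T)\big(\|u\|_{q,T}+\|\tilde u\|_{q,T}\big)\|u-\tilde u\|_{q,T}.
\end{equation}
Two solutions with the same initial value therefore agree for a short time. Applying this at the last time up to which they agree proves uniqueness.

Choose $a$ with $2MR\,\eta(a)\le1/4$. By \eqref{S} and \eqref{difference}, $\Phi$ maps the ball $\|u\|_{q,a}\le2MR$ into itself with Lipschitz constant $1/2$. This gives existence and \eqref{Lipschitz}.

It remains to check the regularity required for \eqref{decay}. The field $w(t):=tu(t)$ solves $\partial_tw+Aw+P\nabla_uw=u$, $w(0)=0$, that is,
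$$w+Q(u,w)=S(u,0).$$
By \eqref{embedding} we have $u\in C([0,a];L_r)$, so the right side lies in $\EE_1^r(a)$. The operator $Q(u,\cdot)$ has norm at most $1/4$ on both $\EE_1^q(a)$ and $\EE_1^r(a)$. Hence the Neumann series that represents $w$ in the first space also converges in the second. Thus $tu\in\EE_1^r(a)$, and Proposition~\ref{pro:energy}(b) applies.
\end{proof}

\begin{remark}\label{rem:glue}
(a) Let $u$ be a solution on $[0,T]$, and let $|u(t_0)|_{\gamma,\mu}\le R$ for some $t_0<T$. The solution issuing from $u(t_0)$ agrees with $u(t_0+\cdot)$ on their common interval, which has positive length. So $u$ continues as a solution at least up to time $t_0+a(R)$.

(b) An equilibrium $u_*\in H^2_q$ is a constant solution, and \eqref{decay} forces $u_*=\Pi u_*$. Hence $\cE$ is exactly the set of equilibria.
\end{remark}

\section{Stability of equilibria, an example}
We now pass from the decay in $L_2$ to decay in the phase space.

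\begin{proposition}\label{pro:global}
Assume \eqref{range}. For every $\rho>0$ there are $\delta_0,C>0$ with the following property. If $u_0\in X_{\gamma,\mu}$ satisfies
$$|u_0|_{\gamma,\mu}\le\rho\quad\text{and}\quad|u_0-\Pi u_0|_2\le\delta_0,$$
then the solution of \eqref{abstract} exists on $\R_+$, and
\begin{align}
|u(t)-\Pi u_0|_{\gamma,\mu}&\le Ce^{-\lambda t}|u_0-\Pi u_0|_{\gamma,\mu},\qquad t\ge0,\label{rate-mu}\\
|u(t)-\Pi u_0|_{\gamma,1}&\le Ce^{-\lambda t}|u_0-\Pi u_0|_{\gamma,\mu},\qquad t\ge1.\label{rate-1}
\end{align}
\end{proposition}

\begin{proof}
Put $k:=\Pi u_0$, $v:=u-k$ and $v_0:=u_0-k$. We first fix some constants, all independent of $u_0$. Choose $R=R(\rho)$ such that $|k|_{\gamma,\mu}+|v_0|_{\gamma,\mu}+1\le R$ whenever $|u_0|_{\gamma,\mu}\le\rho$, and set
$$\tau:=a(R)/3,\qquad C_1:=2M\tau^{\mu-1-1/p}.$$
Since $s<2$, the embedding $H^2_q\hookrightarrow B^s_{qp}$ is compact. By \eqref{embedding} and \eqref{Ehrling} there is $C_2>0$ with
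\begin{equation}\label{interpolation}
|w|_{B^s_{qp}}\le\frac{e^{-2\lambda\tau}}{2C_1}|w|_{H^2_q}+C_2|w|_2,\qquad w\in H^2_q.
\end{equation}
We take $\delta_0:=1/(2C_2)$.

Let $N:=|v_0|_{\gamma,\mu}+2C_2|v_0|_2$, so that $|k|_{\gamma,\mu}+N\le R$. We construct times $t_n$, with $t_0=0$ and $\tau\le t_{n+1}-t_n\le2\tau$, such that $u$ exists beyond $t_n$ and
\begin{equation}\label{induction}
\Pi u(t_n)=k,\qquad e^{\lambda t_n}|v(t_n)|_2\le|v_0|_2,\qquad e^{\lambda t_n}|v(t_n)|_{\gamma,\mu}\le N.
\end{equation}
This holds for $n=0$. Suppose it holds for $n$. Then $|u(t_n)|_{\gamma,\mu}\le R$, so $u$ exists up to $t_n+3\tau$ by Remark~\ref{rem:glue}(a). Comparing $u(t_n+\cdot)$ with the constant solution $k$ in \eqref{Lipschitz}, we find
\begin{equation}\label{step}
\|v(t_n+\cdot)\|_{q,3\tau}\le2M|v(t_n)|_{\gamma,\mu}.
\end{equation}
The left side dominates the norm in $L_{p,\mu}((\tau,2\tau);H^2_q)$. Hence there is a time $t_{n+1}\in[t_n+\tau,t_n+2\tau]$ with
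$$|v(t_{n+1})|_{H^2_q}\le C_1|v(t_n)|_{\gamma,\mu}.$$
The first two claims of \eqref{induction} for $n+1$ follow from \eqref{decay}, applied to $u(t_n+\cdot)$. The third then follows from \eqref{interpolation}:
$$e^{\lambda t_{n+1}}|v(t_{n+1})|_{\gamma,\mu}\le\tfrac12e^{\lambda t_n}|v(t_n)|_{\gamma,\mu}+C_2|v_0|_2\le\tfrac12N+\tfrac12N.$$
This completes the induction. As $t_n\ge n\tau$, the solution is global.

By \eqref{induction}, \eqref{step} and \eqref{embedding},
$$\|v(t_n+\cdot)\|_{q,3\tau}\le2MNe^{-\lambda t_n}\le Ce^{-\lambda(t_n+3\tau)}|v_0|_{\gamma,\mu}.$$
The left side bounds $|v(t)|_{\gamma,\mu}$ on $[t_n,t_n+3\tau]$, which proves \eqref{rate-mu}. On $(\tau,3\tau)$ the weight is bounded below. So, by the trace embedding in (M3) with $\mu=1$, the left side also bounds $|v(t)|_{\gamma,1}$ on $[t_n+\tau,t_n+3\tau]$, up to a factor independent of $n$. These intervals cover $[\tau,\infty)$, which proves \eqref{rate-1}.
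\end{proof}

The theorem of Pr\"uss, Simonett and Wilke follows, with an explicit limit and rate.

\begin{theorem}\label{thm:stability}
Assume \eqref{range} and let $u_*\in\cE$. There are $\delta,C>0$ such that, for every $u_0\in X_{\gamma,\mu}$ with $|u_0-u_*|_{\gamma,\mu}<\delta$, the unique solution of \eqref{NS} is global and
$$\sup_{t\ge0}|u(t)-u_*|_{\gamma,\mu}+\sup_{t\ge1}e^{\lambda t}|u(t)-\Pi u_0|_{\gamma,1}\le C|u_0-u_*|_{\gamma,\mu}.$$
In particular, $u_*$ is stable in $X_{\gamma,\mu}$, and $u(t)$ converges exponentially in $X_{\gamma,1}$ to the equilibrium $u_\infty=\Pi u_0$.
\end{theorem}

\begin{proof}
We have $u_0-\Pi u_0=(I-\Pi)(u_0-u_*)$ and $\Pi u_0-u_*=\Pi(u_0-u_*)$. The norms of both fields in $X_{\gamma,\mu}$, and hence in $L_2$, are at most $C|u_0-u_*|_{\gamma,\mu}$. For small $\delta$, Proposition~\ref{pro:global} therefore applies with $\rho=|u_*|_{\gamma,\mu}+1$, and the triangle inequality gives the claim.
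\end{proof}

\begin{example}
On $\Sigma=\mathbb S^2$ the solenoidal fields have the form $x\times\nabla\psi$, and on them $A=-\mu_s(\Delta_H+2)$. A spherical harmonic $\psi$ of degree $n\ge1$ gives the eigenvalue $\mu_s(n(n+1)-2)$, and $n=1$ corresponds to $\cE$. Thus the rate in Theorem~\ref{thm:stability} is $\lambda=4\mu_s$, and the limit is the rotation
$$u_\infty(x)=\xi\times x,\qquad \xi=\frac{3}{2|\mathbb S^2|}\int_{\mathbb S^2}x\times u_0(x)\,d\Sigma.$$
\end{example}

\appendix
\section{}
We list here the standard results quoted in the text.

\medskip\noindent
{\bf Geometric identities.}
Let $\Delta$, $\Delta_\Sigma$ and $\Delta_H$ be the Laplace-Beltrami operator, the Bochner Laplacian and the Hodge Laplacian, all taken negative semidefinite. The Weitzenb\"ock formula and the Ricci identity $\nabla^i\nabla_ju_i=\nabla_j\dv u+(\Ric u)_j$ give
\begin{equation}\label{identities}
\Delta_\Sigma u=\Delta_Hu+\Ric u,\qquad 2\dv\cD(u)=\Delta_\Sigma u+\nabla\dv u+\Ric u.
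\end{equation}
By elliptic regularity, $\Delta$ is an isomorphism between the mean-zero subspaces of $H^{j+1}_q(\Sigma)$ and $H^{j-1}_q(\Sigma)$, for $j=0,1,2$ and $1<q<\infty$. Therefore
\begin{equation}\label{Helmholtz}
P:=I-\nabla\Delta^{-1}\dv
\end{equation}
is bounded on $L_q$, on $H^2_q$, and by interpolation on $B^s_{qp}$. It projects onto the solenoidal fields along the gradients. The Hodge Laplacian commutes with the exterior derivative and its adjoint, that is, $\Delta_H\nabla=\nabla\Delta$ and $\dv\Delta_H=\Delta\dv$. Hence
\begin{equation}\label{commute}
P\Delta_Hu=\Delta_Hu-\nabla\dv u=\Delta_HPu,\qquad u\in H^2_q.
\end{equation}

\medskip\noindent
{\bf Ehrling's lemma.}
If $Z\hookrightarrow Y\hookrightarrow X$ are Banach spaces and the first embedding is compact, then for every $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{Ehrling}
|w|_Y\le\epsilon|w|_Z+C_\epsilon|w|_X,\qquad w\in Z.
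\end{equation}

\medskip\noindent
{\bf Maximal regularity.}
Let $p,q\in(1,\infty)$, and let $X$ be an $L_q$-space of functions or vector fields on $\Sigma$. For a closed, densely defined operator $G$ in $X$ we write $G\in\MR_p(X)$ if, for each $f\in L_p(\R_+;X)$, the problem $\partial_tw+Gw=f$, $w(0)=0$, has a unique solution in $H^1_p(\R_+;X)\cap L_p(\R_+;D(G))$. In this case $-G$ generates an analytic $C_0$-semigroup \cite[Proposition 3.5.2]{PrSi16}.

\begin{itemize}
\item[(M1)] \emph{The scalar heat equation.} For large $\omega$, the operator $\omega-\mu_s\Delta$ with domain $H^2_q(\Sigma)$ belongs to $\MR_p(L_q(\Sigma))$. See \cite[Theorem 6.4.3]{PrSi16}.
\item[(M2)] \emph{Lower order perturbations.} Let $G\in\MR_p(X)$, and let $B:D(G)\to X$ be linear with $|Bx|\le\epsilon|Gx|+C_\epsilon|x|$ for every $\epsilon>0$. Then $\omega+G+B\in\MR_p(X)$ for all large $\omega$. See \cite[Section 4.4]{PrSi16}. If $D(G)=H^2_q$, then \eqref{Ehrling} shows that every bounded $B:H^1_q\to L_q$ is admissible.
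\item[(M3)] \emph{Weights and traces.} Let $G\in\MR_p(X)$, $\mu\in(1/p,1]$ and $Y:=(X,D(G))_{\mu-1/p,p}$. Then $w\mapsto(\partial_tw+Gw,w(0))$ is an isomorphism
$$H^1_{p,\mu}(\R_+;X)\cap L_{p,\mu}(\R_+;D(G))\to L_{p,\mu}(\R_+;X)\times Y,$$
and for finite $T$ we have
$$H^1_{p,\mu}((0,T);X)\cap L_{p,\mu}((0,T);D(G))\hookrightarrow C([0,T];Y).$$
See \cite{PrSi04} or \cite[Chapter 3]{PrSi16}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{JOR18} T.~Jankuhn, M.A.~Olshanskii, A.~Reusken, Incompressible fluid problems on embedded surfaces: modeling and variational formulations. \emph{Interfaces Free Bound.} {\bf 20} (2018), 353--377.

\bibitem{Maz03} A.L.~Mazzucato, Besov-Morrey spaces: function space theory and applications to non-linear PDE. \emph{Trans. Amer. Math. Soc.} {\bf 355} (2003), 1297--1364.

\bibitem{NoSh26} R.H.~Nochetto, M.~Shakipov, Fluid problems posed on closed hypersurfaces: circumventing the saddle-point structure. arXiv:2610.36641.

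\bibitem{PrSi04} J.~Pr\"uss, G.~Simonett, Maximal regularity for evolution equations in weighted $L_p$-spaces. \emph{Arch. Math.} {\bf 82} (2004), 415--431.

\bibitem{PrSi16} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations.} Monographs in Mathematics {\bf 105}, Birkh\"auser, 2016.

\bibitem{PSW21} J.~Pr\"uss, G.~Simonett, M.~Wilke, On the Navier-Stokes equations on surfaces. \emph{J. Evol. Equ.} {\bf 21} (2021), 3153--3179. arXiv:2005.00830.

\bibitem{PrWi18} J.~Pr\"uss, M.~Wilke, On critical spaces for the Navier-Stokes equations. \emph{J. Math. Fluid Mech.} {\bf 20} (2018), 733--755.

\bibitem{SaTu20} M.~Samavaki, J.~Tuomela, Navier-Stokes equations on Riemannian manifolds. \emph{J. Geom. Phys.} {\bf 148} (2020), 103543. arXiv:1812.09015.

\bibitem{SSW23} Y.~Shao, G.~Simonett, M.~Wilke, The Navier-Stokes equations on manifolds with boundary. arXiv:2311.01221.

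\bibitem{SiWi22} G.~Simonett, M.~Wilke, $H^\infty$-calculus for the surface Stokes operator and applications. \emph{J. Math. Fluid Mech.} {\bf 24} (2022), 109. arXiv:2111.12586.

\bibitem{Tay92} M.E.~Taylor, Analysis on Morrey spaces and applications to Navier-Stokes and other evolution equations. \emph{Comm. Partial Differential Equations} {\bf 17} (1992), 1407--1456.

\end{thebibliography}

\end{document}
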